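\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\lf}{\mathit{lf}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fin}{{\mathcal F\mathit{in}}}
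\newcommand{\VCyc}{{\mathcal{VC}\mathit{yc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator*{\colim}{colim}

\title{The Bounded Isomorphism Conjecture for Box Spaces\\
via an Eilenberg Swindle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract}
Zeggel showed that the bounded isomorphism conjecture for a box space of a
residually finite group is equivalent to the $K$-theoretic Farrell--Jones
conjecture for that group with certain coefficients. We give a simpler proof.
One explicit functor compares the two assembly maps, and an Eilenberg swindle
shows that the virtually cyclic subgroups contribute nothing. No theorem on
asymptotic dimension or decomposition complexity is needed.

\tableofcontents

\section{Introduction}

The Baum--Connes conjecture and the Farrell--Jones conjecture describe the
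$K$-theory of group algebras by means of assembly maps. Each has a coarse
counterpart in which a metric space takes the place of the group. Box spaces,
which are built from the finite quotients of a group, link the two settings and
include many expanders.

For maximal $C^*$-algebras, Oyono-Oyono and Yu related the coarse assembly map
of a box space to an assembly map with coefficients for the group, see
\cite[Theorem~4.17]{OY}. Zeggel \cite{Z} obtained the corresponding theorem in
algebraic $K$-theory. This article gives a more elementary proof of his theorem.

\subsection{Result}

Let $G$ be a finitely generated group with word length $|\cdot|$, and let
$(H_n)_{n\in\bbN}$ be normal subgroups of finite index such that
\begin{equation}\label{eq:hyp}
 \text{each } g\neq 1 \text{ lies in only finitely many } H_n. \tag{$*$}
\end{equation}
This includes the usual setting for box spaces, used in \cite[Section~4.1]{Z},
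of a decreasing sequence with trivial intersection. Give $X_n:=G/H_n$ the word
metric $\dist(x,y)=\min\{|g| : gx=y\}$. The \emph{box space} is
$X=\bigsqcup_n X_n$, with any metric that extends these metrics and satisfies
$\dist(X_n,X\smallsetminus X_n)\to\infty$. For an additive category $\cA$ put
\[
 \cA_G:=\prod_{x\in X}\cA\Big/\bigoplus_{x\in X}\cA ,
\]
where $G$ acts by permuting the factors.

\begin{theorem*}
The following statements are equivalent.
\begin{enumerate}
\item The coarse assembly map
$\colim_{d} H^\lf_*(P_d(X);\cA)\to K_*(\cC^\lf(X;\cA))$ is bijective.
\item The map $H^G_*(E_\Fin G;\cA_G)\to K_*(\cA_G[G])$ is bijective.
\item The map $H^G_*(E_\VCyc G;\cA_G)\to K_*(\cA_G[G])$ is bijective, that is,
the Farrell--Jones conjecture holds for $G$ with coefficients $\cA_G$.
\item The map $H^G_*(EG;\cA_G)\to K_*(\cA_G[G])$ is bijective.
\end{enumerate}
\end{theorem*}

The equivalence of 1 and 3 is the main theorem of \cite{Z}, where it is also
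obtained by way of 2. Statement 4 is a by-product of our argument.

The proof in \cite{Z} is the only earlier one we know. For
$1\Leftrightarrow2$ it introduces bounded products of $\varepsilon$-filtered
categories and passes through three equivalences of categories. For
$2\Leftrightarrow3$ it translates the problem back into the coarse conjecture
for box spaces of virtually cyclic groups, with a new sequence of coefficient
categories. It then invokes the theorem of Ramras, Tessera and Yu on spaces of
finite decomposition complexity, \cite[Theorem~6.4]{RTY}.

Our main simplification concerns $2\Leftrightarrow3$. We cut each orbit of a
virtually cyclic subgroup at one point and compare it with a half-line, which
admits a swindle. This takes place entirely in the coefficient category. It uses
neither controlled topology nor any case of either conjecture. For
$1\Leftrightarrow2$ we use a single functor and no bounded products.

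Several ingredients are taken from \cite{Z}: the passage to infinity, the use of
nets to rearrange objects, and the appeal to the transitivity principle. Lifting
along asymptotically faithful covers appears earlier in \cite{OY,WY}, and the
cover $G\times X\to X$ behind our functor is also considered by Bunke
\cite[Section~2]{Bu}. The cutting argument is modelled on Putnam's orbit breaking
\cite{Pu}, the Toeplitz extension of Pimsner and Voiculescu \cite{PV}, and the
half-line swindle of Pedersen and Weibel \cite{PW}.

\subsection{Outline}

Sections~\ref{sec:basics} and~\ref{sec:assembly} contain the definitions and the
foundational facts that we quote. Section~\ref{sec:box} proves
$1\Leftrightarrow2$. Section~\ref{sec:vcyc}, which is independent of
Section~\ref{sec:box}, proves that 2, 3 and 4 are equivalent.
Section~\ref{sec:example} gives an example.

\section{Basics}\label{sec:basics}

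\subsection{Additive Categories}

A full additive subcategory $\cI\subseteq\cB$ is a \emph{Karoubi filtration} if
for any two morphisms $I\to B$ and $B\to I'$ with $I,I'\in\cI$ there is a
decomposition $B\cong I''\oplus B'$ with $I''\in\cI$ such that they factor
through the inclusion of $I''$ and the projection onto $I''$, respectively. The
quotient $\cB/\cI$ is obtained by dividing out the morphisms that factor through
an object of $\cI$.

We write $K$ for non-connective algebraic $K$-theory \cite{PW}. It preserves
equivalences, finite products and filtered colimits. Isomorphic functors induce
the same map on $K_*$, and a direct sum of functors induces the sum of the maps.
A Karoubi filtration yields a natural fibre sequence
$K(\cI)\to K(\cB)\to K(\cB/\cI)$, see \cite{CP}.

A \emph{$G$-category} is an additive category $\cB$ with a strict $G$-action. The
category $\cB[G]$ has the objects of $\cB$. Its morphisms $B\to B'$ are the
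finite sums $\sum_g\varphi_g\,g$ with $\varphi_g\colon gB\to B'$, composed by
$(\psi\,h)(\varphi\,g)=(\psi\circ h\varphi)\,hg$.

\begin{definition}
For a $G$-set $Y$ let $\cA^Y=\prod_{y\in Y}\cA$ be the $G$-category of families
$B=(B_y)_{y\in Y}$, with $(gB)_y=B_{g^{-1}y}$. An object or morphism is
\emph{supported} in $U\subseteq Y$ if its components outside $U$ are zero.
Dividing out the finitely supported morphisms gives the $G$-category
$\cA_\infty(Y)$.
\end{definition}

Thus $\cA_G=\cA_\infty(X)$. In \cite{Z} an object may have finitely many summands
over each point of $X$. Adding these up is an equivariant equivalence onto our
model.

\subsection{Controlled Categories}

We use the categories of \cite[Section~2.2]{Z}, but only for proper actions.

\begin{definition}\label{def:O}
Let $G$ act properly and isometrically on a proper metric space $E$, and let
$\cB$ be a $G$-category. An object $(S,\pi,M)$ of $\cO^\lf_G(E;\cB)$ consists of
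a free $G$-set $S$ and equivariant maps
$\pi=(\pi_E,\pi_\bbN)\colon S\to E\times\bbN$ and $M\colon S\to\Ob\cB$, such that
compact sets have finite preimage under $\pi$. We call $\pi_E(s)$ the
\emph{position} and $\pi_\bbN(s)$ the \emph{level} of $s$, and we write
$\dist(s,s')$ for the distance between positions.

A morphism $(S,\pi,M)\to(S',\pi',M')$ is a matrix of morphisms
$\varphi^s_{s'}\colon M(s)\to M'(s')$ with $\varphi^{gs}_{gs'}=g\varphi^s_{s'}$.
The pairs $(s,s')$ with $\varphi^s_{s'}\ne0$ are subject to two \emph{control
conditions}.
\begin{enumerate}
\item There is an $R$ such that $\dist(s,s')$ and the difference of the levels
are always less than $R$. We then call $\varphi$ \emph{$R$-controlled}.
\item As the level of $s$ tends to infinity, $\dist(s,s')$ tends to $0$
uniformly.
\end{enumerate}
By properness all rows and columns are finite, so matrices can be multiplied.
\end{definition}

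The full subcategories of objects with finitely many levels, and with level $0$
only, are denoted by $\cT^\lf_G$ and $\cC^\lf_G$. Omitting $\lf$ means that the
positions of each object lie in a cocompact subset. The trivial group is omitted
from the notation.

The \emph{Rips complex} $P_d(Y)$ of a metric space $Y$ has as simplices the finite
subsets of diameter at most $d$. We take $d$ to be a positive integer. Connected
complexes carry the path metric in which simplices are regular Euclidean with
unit edges. This applies to $P_d(G)$, formed with $\dist(g,h)=|g^{-1}h|$, on
which $G$ acts properly and cocompactly. To measure distances in $P_d(X)$ we also
let paths jump between vertices $x,y$ at cost $\dist(x,y)$. A jump within one
$X_n$ can be replaced by an edge path of the same length.

Write $X_{<m}$ and $X_{\ge m}$ for the unions of the $X_n$ with $n<m$ and
$n\ge m$. Every bounded subset of $P_d(X)$ lies in one of the finite subcomplexes
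$P_d(X_{<m})$.

\section{Assembly Maps}\label{sec:assembly}

\subsection{The Farrell--Jones Conjecture}

We use the standard construction of the assembly map and its controlled
description.

\begin{itemize}
\item[(A1)] A $G$-category $\cB$ determines a $G$-homology theory $H^G_*(-;\cB)$
on $G$-CW-complexes. There are isomorphisms
$H^G_*(G\times_VT;\cB)\cong H^V_*(T;\cB)$ and
$H^V_*(\pt;\cB)\cong K_*(\cB[V])$ for subgroups $V\subseteq G$, and all of this
is natural in $\cB$. The \emph{assembly map} for $T$ is induced by $T\to\pt$. For
$T=EG$ it comes from the canonical map $K(\cB)_{hG}\to K(\cB[G])$ out of the
homotopy orbits. See \cite{DL} and \cite[Sections~2 and~3]{BR}.

\item[(A2)] If $G$ acts simplicially, properly and cocompactly on a connected
simplicial complex $E$, the assembly map is part of a long exact sequence
\[
 \cdots\to H^G_i(E;\cB)\to K_i(\cB[G])\to K_i(\cO_G(E;\cB))
 \to H^G_{i-1}(E;\cB)\to\cdots
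\]
that is natural in $E$ and $\cB$. See \cite{BFJR} and \cite[Section~7]{BR}. In
\cite{Z} this description serves as the definition.
\end{itemize}

For a family $\cF$ of subgroups, $E_\cF G$ denotes the classifying space. The
families of finite and of virtually cyclic subgroups are $\Fin$ and $\VCyc$.
Since $\bigcup_dP_d(G)$ is a model for $E_\Fin G$, Statement 2 of the theorem is
equivalent to
\begin{equation}\label{eq:fin}
 \colim_d K_*\big(\cO_G(P_d(G);\cA_G)\big)=0 .
\end{equation}

We also recall a case of the transitivity principle, cf.\
\cite[Theorem~2.9]{LR}.

\begin{lemma}\label{lem:trans}
If $K(\cB)_{hV}\to K(\cB[V])$ is an equivalence for all $V\in\cF$, then
$H^G_*(EG;\cB)\to H^G_*(E_\cF G;\cB)$ is bijective.
\end{lemma}

\begin{proof}
By (A1) the projection $H^G_*(EG\times T;\cB)\to H^G_*(T;\cB)$ is bijective for
$T=G/V$ with $V\in\cF$. By induction over the skeleta it is bijective for
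$T=E_\cF G$. Finally, $EG\times E_\cF G$ is a model for $EG$.
\end{proof}

\subsection{The Coarse Conjecture}

By definition, $H^\lf_*(E;\cA)=K_{*+1}(\cO^\lf(E;\cA)/\cT^\lf(E;\cA))$. The coarse
assembly map is the colimit of the boundary maps of the Karoubi filtrations
$\cT^\lf\subseteq\cO^\lf$ over $P_d(X)$, with the identification
$\cT^\lf(P_d(X);\cA)\simeq\cC^\lf(X;\cA)$. Hence Statement 1 of the theorem, the
\emph{bounded isomorphism conjecture} for $X$, is equivalent to
\begin{equation}\label{eq:coarse}
 \colim_d K_*\big(\cO^\lf(P_d(X);\cA)\big)=0 .
\end{equation}

\section{The Bounded Isomorphism Conjecture for Box Spaces}\label{sec:box}

We show that the groups in \eqref{eq:fin} and \eqref{eq:coarse} are isomorphic.
For now fix $d$ and put $E=P_d(G)$.

\subsection{Covers of Rips Complexes}

For $x\in X_n$ the $1$-Lipschitz map $g\mapsto g^{-1}x$ extends to a simplicial
map
\[
 p_x\colon E\to P_d(X_n)\subseteq P_d(X),\qquad\text{and}\qquad
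 p_{gx}(ge)=p_x(e).
\]
As $E$ is finite-dimensional, the $p_x$ have a common Lipschitz constant.

\begin{lemma}\label{lem:cover}
For each $R>0$ there is an $m$ such that for $n\ge m$ and $x\in X_n$:
\begin{enumerate}
\item $p_x$ has image $P_d(X_n)$, and its fibres are free $H_n$-orbits;
\item for each $e\in E$, it maps the open $R$-ball about $e$ bijectively onto the
open $R$-ball about $p_x(e)$ in $P_d(X)$, preserving the distance to the centre.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a compact $C\subseteq E$ with $GC=E$. Only finitely many $g$ satisfy
$|g|\le3d$ or $\dist(C,gC)<2R$. By \eqref{eq:hyp} we may take $n$ so large that
$H_n$ contains none of them except $1$, and that
$\dist(X_n,X\smallsetminus X_n)>\max\{d,R\}$. Since $H_n$ is normal,
$\dist(e,he)\ge2R$ for all $e\in E$ and $1\ne h\in H_n$.

Let $g\in G$ and $y=g^{-1}x$. The stars of $g$ and $y$ have the vertices $ga^{-1}$
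and $ay=p_x(ga^{-1})$, respectively, where $|a|\le d$. If $cay=by$ with
$|a|,|b|,|c|\le d$, then $b^{-1}ca\in H_n$, so $c=ba^{-1}$ and
$\dist(ga^{-1},gb^{-1})=|c|$. Thus $p_x$ maps stars isomorphically onto stars, so
it is a simplicial covering of $P_d(X_n)$. The group $H_n$ acts by deck
transformations and is transitive on the fibres over vertices. This proves the
first claim.

A path of length less than $R$ cannot leave $P_d(X_n)$, and paths lift and
project without changing length. Moreover, an open $R$-ball in $E$ meets each
$H_n$-orbit at most once. This proves the second claim.
\end{proof}

\subsection{The Comparison Functor}

An object of $\cO_G(E;\cA^X)$ assigns an object $M(s)_x$ of $\cA$ to each pair
$(s,x)$, and equivariance says that it depends only on the orbit $[s,x]$ in
$S\times_GX:=G\backslash(S\times X)$. We therefore define
\[
 \Phi\colon\cO_G(E;\cA^X)\to\cO^\lf(P_d(X);\cA)
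\]
as follows. The image of $(S,\pi,M)$ has index set $S\times_GX$. The element
$[s,x]$ has position $p_x(\pi_E(s))$, has the level of $s$, and carries the object
$M(s)_x$. For each $n$ and each level there are only finitely many $[s,x]$ with
$x\in X_n$, so this is an object of the target. On morphisms put
\[
 (\Phi\varphi)^{[s,x]}_{u'}=\sum_{s'\,:\,[s',x]=u'}(\varphi^s_{s'})_x .
\]
By equivariance this is independent of the representative $(s,x)$. Using the same
$x$ in both factors of a matrix product shows that $\Phi$ respects composition.
The control conditions are preserved because the $p_x$ are uniformly Lipschitz.

Now we pass to infinity on both sides. Let $\cL_d$ be the quotient of
$\cO_G(E;\cA^X)$ by those $\varphi$ for which, for some $m$, all
$(\varphi^s_{s'})_x$ with $x\in X_{\ge m}$ vanish. Splitting objects over
$P_d(X_{<m})$ and its complement shows that
$\cO(P_d(X);\cA)\subseteq\cO^\lf(P_d(X);\cA)$ is a Karoubi filtration. A morphism
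$\psi$ is zero in its quotient if and only if, for some $m$, all $\psi^u_{u'}$
with $u$ over $P_d(X_{\ge m})$ vanish.

\begin{lemma}\label{lem:Phi}
The functor $\Phi$ induces an equivalence, natural in $d$,
\[
 \cL_d\xrightarrow{\ \simeq\ }\cO^\lf(P_d(X);\cA)\big/\cO(P_d(X);\cA).
\]
\end{lemma}

\begin{proof}
By the descriptions just given, $\Phi$ descends to the quotients. It is natural in
$d$ because the $p_x$ are.

Fix objects $(S,\pi,M)$ and $(S',\pi',M')$ and a number $R>0$. Take $m$ from
Lemma~\ref{lem:cover}, and let $s\in S$ and $x\in X_n$ with $n\ge m$. Then
$s'\mapsto[s',x]$ is a bijection
\begin{equation}\label{eq:bij}
 \{s'\in S' : \dist(s,s')<R\}\longrightarrow
 \{u'\in S'\times_GX : \dist([s,x],u')<R\}
\end{equation}
that preserves levels and the displayed distances. Indeed, any $u'$ on the right
lies over $P_d(X_n)$, so the $s'$ with $[s',x]=u'$ form one $H_n$-orbit. By
Lemma~\ref{lem:cover}, their positions run exactly once through the fibre of $p_x$
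over the position of $u'$, exactly one of them is within $R$ of $s$, and its
distance to $s$ is $\dist([s,x],u')$.

\emph{Faithfulness.} If $\varphi$ is $R$-controlled, then \eqref{eq:bij} gives
\begin{equation}\label{eq:entry}
 (\Phi\varphi)^{[s,x]}_{[s',x]}=(\varphi^s_{s'})_x
 \qquad\text{for } x\in X_{\ge m}\text{ and }\dist(s,s')<R .
\end{equation}
So if $\Phi\varphi$ is zero in the quotient, then $\varphi$ is zero in $\cL_d$.

\emph{Fullness.} Given an $R$-controlled morphism $\psi$ between the images, put
$(\varphi^s_{s'})_x=\psi^{[s,x]}_{[s',x]}$ for $x,s,s'$ as in \eqref{eq:entry},
and $(\varphi^s_{s'})_x=0$ otherwise. This matrix is equivariant. It inherits both
control conditions from $\psi$, since \eqref{eq:bij} preserves levels and
distances. By \eqref{eq:bij}, the matrices $\Phi\varphi$ and $\psi$ agree over
$P_d(X_{\ge m})$.

\emph{Essential surjectivity.} Let $(U,\rho,N)$ be an object of the target. We may
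assume that it lies over $P_d(X_{\ge m})$, where $m$ belongs to $R=1$. By
cocompactness there are a free $G$-set $S$ and a $G$-map
$\pi\colon S\to E\times\bbN$ such that level $k$ consists of finitely many orbits
and every point of $E$ has distance less than $1/(k+1)$ from one of their
positions. For $u\in U$ of level $k$, lift its position along some $p_x$. This
yields an element $f(u)\in S\times_GX$ of level $k$ with
$\dist(u,f(u))<1/(k+1)$. The fibres of $f$ are finite, because compact sets have
finite preimage under $\rho$. Put
\[
 M(s)_x=\bigoplus_{f(u)=[s,x]}N(u).
\]
The inclusions and projections of the summands satisfy the control conditions. They
are mutually inverse isomorphisms between $(U,\rho,N)$ and $\Phi(S,\pi,M)$.
\end{proof}

\subsection{An Equivalent Formulation of the Conjecture}

\begin{proposition}\label{prop:compare}
There is an isomorphism
\[
 \colim_dK_*\big(\cO^\lf(P_d(X);\cA)\big)\cong
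 \colim_dK_*\big(\cO_G(P_d(G);\cA_G)\big).
\]
\end{proposition}

\begin{proof}
We identify both sides with $\colim_dK_*(\cL_d)$.

For $d\ge\diam X_{<m}$ the complex $P_d(X_{<m})$ is a simplex.\footnote{If one
prefers to put the $X_n$ at infinite distance from each other, then for large $d$
it is a finite union of simplices at infinite distance. The category is then a
finite product, and the same argument applies to each factor.}
On a compact space the category $\cO$ depends only on the topology. So (A2) for the
trivial group and homotopy invariance give $K_*(\cO(P_d(X_{<m});\cA))=0$. Hence
\[
 \colim_dK_*\big(\cO(P_d(X);\cA)\big)
 =\colim_m\colim_dK_*\big(\cO(P_d(X_{<m});\cA)\big)=0 .
\]
The Karoubi sequence and Lemma~\ref{lem:Phi} now identify the left hand side.

Let $\cP_m$ be the quotient of $\cA^X$ by the morphisms supported in $X_{<m}$. Then
\[
 \cA_G=\colim_m\cP_m\qquad\text{and}\qquad\cL_d=\colim_m\cO_G(P_d(G);\cP_m).
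\]
For every subgroup $V\subseteq G$ we have
$\colim_mK_*(\cP_m[V])\cong K_*(\cA_G[V])$. Thus the map of $G$-homology theories
$\colim_mH^G_*(-;\cP_m)\to H^G_*(-;\cA_G)$ is bijective on orbits, and hence on
$P_d(G)$. By (A2) and the five lemma, the natural map
$K_*(\cL_d)\to K_*(\cO_G(P_d(G);\cA_G))$ is bijective. This identifies the right
hand side.
\end{proof}

\begin{remark}
The last step replaces the interchange of $\cO_G$ with $\prod/\bigoplus$, which
\cite[Section~5.2]{Z} states as an equivalence of categories. We claim it only in
$K$-theory, since the functor $\cL_d\to\cO_G(P_d(G);\cA_G)$ is not faithful in
general. It annihilates any object whose families of level $k$ are supported in
$X_k$.
\end{remark}

\section{Virtually Cyclic Subgroups}\label{sec:vcyc}

Call a $V$-category $\cB$ \emph{good} if $K(\cB)_{hV}\to K(\cB[V])$ is an
equivalence. This property is invariant under equivariant functors that are
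equivalences of categories. In view of Lemma~\ref{lem:trans}, we want to show that
$\cA_G$ is good for every virtually cyclic subgroup $V\subseteq G$.

\subsection{Preparations}

Let $W\subseteq V$ be a subgroup and $\cB_0\subseteq\cB$ a $W$-invariant full
additive subcategory. We say that $\cB$ is \emph{induced} from $(W,\cB_0)$ if every
object is a finite direct sum of objects of the translates $v\cB_0$, and all
morphisms between $v\cB_0$ and $v'\cB_0$ vanish when $vW\ne v'W$.

\begin{lemma}\label{lem:good}
Let $\cB$ be a $V$-category.
\begin{enumerate}
\item[(a)] If $\cB$ is induced from $(W,\cB_0)$ and $\cB_0$ is a good $W$-category,
then $\cB$ is good. In particular, categories induced from the trivial subgroup are
good.
\item[(b)] If $\cI\subseteq\cB$ is a $V$-invariant Karoubi filtration and $\cI$ is
good, then $\cB$ is good if and only if $\cB/\cI$ is good.
\item[(c)] Let $t\in V$ be central. If there are an equivariant additive functor
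$\Sigma\colon\cB\to\cB$ and an equivariant natural isomorphism
$\Sigma\cong\id\oplus t\Sigma$, then $\cB$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $K(\cB)\simeq\bigvee_{vW}K(v\cB_0)$, so
$K(\cB_0)_{hW}\to K(\cB)_{hV}$ is an equivalence by Shapiro's lemma. The inclusion
$\cB_0[W]\to\cB[V]$ is fully faithful. It is essentially surjective because
$B\cong vB$ in $\cB[V]$.

(b) In $\cB[V]$, a morphism $\sum\varphi_v\,v\colon I\to B$ with $I\in\cI$ factors
through the morphism $(\varphi_v)\colon\bigoplus_vvI\to B$ of $\cB$, where the sum
is finite. The dual statement holds for morphisms $B\to I$. Hence
$\cI[V]\subseteq\cB[V]$ is a Karoubi filtration. A morphism factors through
$\cI[V]$ exactly when all its coefficients factor through $\cI$, so the quotient is
$(\cB/\cI)[V]$. As homotopy orbits preserve fibre sequences of spectra, the three
assembly maps form a map of fibre sequences.

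(c) On $\cB[V]$ the functor induced by $t$ is isomorphic to the identity via
$\id_{tB}\,t\colon B\to tB$. A central element also acts as the identity on group
homology. Therefore $\Sigma_*=\id+\Sigma_*$ both on $K_*(\cB[V])$ and on
$H_p(V;K_q(\cB))$, so all these groups vanish. By the homotopy orbit spectral
sequence, $K(\cB)_{hV}$ vanishes as well.
\end{proof}

\subsection{Cutting the Orbits}

The case to keep in mind is $V=\bbZ$ acting on a union of longer and longer cycles.
Mark one point on each cycle. The part near the marks is induced from the trivial
group, so it can be ignored. What remains is a family of long intervals without
their ends. Putting the left ends back is harmless for the same reason, and
afterwards there is a swindle that pushes everything to the right.

\begin{proposition}\label{prop:cut}
Let $V$ be a group with a homomorphism $\chi\colon V\to\bbZ$ with finite kernel and
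a central element $t$ with $\chi(t)>0$. Let $Y$ be a $V$-set with finite orbits on
which each $v\ne1$ has only finitely many fixed points. Then $\cA_\infty(Y)$ is
good.
\end{proposition}

\begin{proof}
After discarding finitely many orbits we may assume that $\ker\chi$ acts freely.
Let $Z\subseteq Y$ contain exactly one point of each orbit. For $z\in Z$, the map
$\chi$ sends the stabilizer of $z$ isomorphically onto $\ell_z\bbZ$ for some
$\ell_z>0$. The finite sets $F_r=\{v : -r\le\chi(v)<r\}$, $r\in\bbN$, exhaust $V$.
In the free $V$-set $V\times Z$ consider the subsets
\begin{align*}
 U_r&=\{(v,z) : \chi(v)\ge-r\},\\
 D_r&=\{(v,z) : r\le\chi(v)<\ell_z-r\},\\
 T_r&=\{(v,z) : \chi(v)\ge\ell_z-r\}.
\end{align*}
Each point of $Y$ is uniquely of the form $vz$ with $z\in Z$ and
$-r\le\chi(v)<\ell_z-r$, and it lies in $F_rZ$ if and only if this $v$ satisfies
$\chi(v)<r$. Writing $q(v,z)=vz$, we thus have
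\begin{equation}\label{eq:cut}
 q\colon D_r\xrightarrow{\ \cong\ }Y\smallsetminus F_rZ
 \qquad\text{and}\qquad
 D_r=U_r\smallsetminus\big((F_r\times Z)\cup T_r\big).
\end{equation}
Define four categories.
\begin{itemize}
\item $\cQ$ is $\cA^{V\times Z}$ modulo the morphisms that vanish on some $D_r$.
\item $\cN$ consists of the families in $\cA^{V\times Z}$ supported in some $U_r$,
modulo the morphisms supported in some $T_r$.
\item $\cI\subseteq\cA_\infty(Y)$ is the full subcategory of families supported in
some $F_rZ$.
\item $\cJ\subseteq\cN$ is the full subcategory of families supported in some
$F_r\times Z$.
\end{itemize}
These are $V$-categories, since translating by $v$ only requires increasing $r$ by
$|\chi(v)|$. Both inclusions are Karoubi filtrations, since a family is the direct
sum of its restrictions to a subset and to the complement. By \eqref{eq:cut},
pull-back along $q$ and the identity on families give equivariant equivalences
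\[
 \cA_\infty(Y)/\cI\xrightarrow{\ \simeq\ }\cQ\xleftarrow{\ \simeq\ }\cN/\cJ .
\]
Indeed, every finite subset of $Y$ lies in some $F_rZ$, so restriction identifies
each of the three categories with $\colim_r\cA^{D_r}$ up to equivalence.

For $v\ne1$ the set $Z\cap vZ$ consists of fixed points of $v$ and is therefore
finite. So $\cI$ is induced from the trivial subgroup and the families supported in
$Z$. Likewise $\cJ$ is induced from the trivial subgroup and the families supported
in $\{1\}\times Z$. By Lemma~\ref{lem:good}(a) and (b), it remains to show that
$\cN$ is good.

Choose a direct sum for every sequence of objects of $\cA$ that is eventually zero.
For $B\in\cN$ and $y\in V\times Z$ put
\[
 (\Sigma B)_y=\bigoplus_{k\ge0}B_{t^{-k}y},
\]
and use the same formula for morphisms. Almost all summands vanish, because $B$ is
supported in some $U_r$ and $\chi(t)>0$. Since $tU_r\subseteq U_r$ and
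$tT_r\subseteq T_r$, this defines an additive functor $\Sigma\colon\cN\to\cN$. It is
equivariant because $t$ is central. Splitting off the summand $k=0$ is an
equivariant natural isomorphism $\Sigma\cong\id\oplus t\Sigma$, so
Lemma~\ref{lem:good}(c) applies.
\end{proof}

\subsection{Reduction to the Trivial Family}

\begin{corollary}\label{cor:vcyc}
For every virtually cyclic subgroup $V\subseteq G$, the $V$-category $\cA_G$ is
good.
\end{corollary}

\begin{proof}
We first find a subgroup $W\subseteq V$ of finite index and an $m$ such that
$V\cap H_n\subseteq W$ for all $n\ge m$. If $V$ is finite, then $W=1$ works by
\eqref{eq:hyp}. Otherwise choose an infinite cyclic normal subgroup
$\langle t\rangle\subseteq V$ of finite index and let $W$ be its centralizer in
$V$. An element $h\in V\cap H_n$ outside $W$ inverts $t$, so
$t^2=(tht^{-1})h^{-1}\in H_n$. By \eqref{eq:hyp} this happens for only finitely
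many $n$.

All stabilizers of the $V$-set $X_{\ge m}$ now lie in $W$, so there is a $V$-map
$X_{\ge m}\to V/W$. If $Y$ is the preimage of the trivial coset, then
$X_{\ge m}=\bigsqcup_{vW}vY$. Hence $\cA_G$ is induced from $(W,\cA_\infty(Y))$. By
Lemma~\ref{lem:good}(a) it suffices to show that $\cA_\infty(Y)$ is a good
$W$-category, which is clear for $W=1$.

In the infinite case $\langle t\rangle$ is central in $W$, of finite index $i$. The
transfer $w\mapsto w^i$ is a homomorphism $\chi\colon W\to\langle t\rangle\cong\bbZ$
with $\chi(t)=i>0$. Its kernel meets $\langle t\rangle$ trivially and is thus
finite. The orbits in $Y$ are finite. An element $w\ne1$ fixes a point of $X_n$ only
if $w\in H_n$, so it has finitely many fixed points by \eqref{eq:hyp}. Now apply
Proposition~\ref{prop:cut}.
\end{proof}

\begin{proof}[Proof of the Theorem]
Statements 1 and 2 amount to \eqref{eq:coarse} and \eqref{eq:fin}, so they are
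equivalent by Proposition~\ref{prop:compare}. By Corollary~\ref{cor:vcyc} and
Lemma~\ref{lem:trans}, the map $H^G_*(EG;\cA_G)\to H^G_*(E_\cF G;\cA_G)$ is
bijective for $\cF=\Fin$ and for $\cF=\VCyc$. It commutes with the assembly maps, so
Statements 2, 3 and 4 are equivalent.
\end{proof}

\section{Expanders of Large Girth}\label{sec:example}

Condition \eqref{eq:hyp} does not require the $H_n$ to be nested, which matters for
the application in \cite[Section~6]{Z}. Let $G\subseteq SL_2(\bbZ)$ be the free group
on $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, and let $H_n$ be the
kernel of reduction modulo the $n$-th odd prime. These subgroups are not nested. They
satisfy \eqref{eq:hyp}, because a non-zero integer has finitely many prime divisors.

Hyperbolic groups satisfy the $K$-theoretic Farrell--Jones conjecture with
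coefficients in every $G$-category \cite{BLR}, so Statement 3 holds. We recover
Zeggel's conclusion that the bounded isomorphism conjecture holds for the expander
formed by the corresponding Cayley graphs of the groups $SL_2(\mathbb F_p)$.

\begin{thebibliography}{99}

\bibitem{BFJR} A.~Bartels, T.~Farrell, L.~Jones and H.~Reich.
On the isomorphism conjecture in algebraic $K$-theory.
\emph{Topology} 43 (2004), 157--213.

\bibitem{BLR} A.~Bartels, W.~L\"uck and H.~Reich.
The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups.
\emph{Invent. Math.} 172 (2008), 29--70.

\bibitem{BR} A.~Bartels and H.~Reich.
Coefficients for the Farrell--Jones conjecture.
\emph{Adv. Math.} 209 (2007), 337--362.

\bibitem{Bu} U.~Bunke.
Branched coarse coverings and transfer maps.
arXiv:2502.01497, 2025.

\bibitem{CP} M.~C\'ardenas and E.~K.~Pedersen.
On the Karoubi filtration of a category.
\emph{$K$-Theory} 12 (1997), 165--191.

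\bibitem{DL} J.~F.~Davis and W.~L\"uck.
Spaces over a category and assembly maps in isomorphism conjectures in $K$- and
$L$-theory. \emph{$K$-Theory} 15 (1998), 201--252.

\bibitem{LR} W.~L\"uck and H.~Reich.
The Baum--Connes and the Farrell--Jones conjectures in $K$- and $L$-theory.
In \emph{Handbook of $K$-theory}, Springer, 2005, 703--842.

\bibitem{OY} H.~Oyono-Oyono and G.~Yu.
$K$-theory for the maximal Roe algebra of certain expanders.
\emph{J. Funct. Anal.} 257 (2009), 3239--3292.

\bibitem{PW} E.~K.~Pedersen and C.~A.~Weibel.
A nonconnective delooping of algebraic $K$-theory.
In \emph{Algebraic and geometric topology}, Lecture Notes in Math. 1126,
Springer, 1985, 166--181.

\bibitem{PV} M.~Pimsner and D.~Voiculescu.
Exact sequences for $K$-groups and Ext-groups of certain cross-product
$C^*$-algebras. \emph{J. Operator Theory} 4 (1980), 93--118.

\bibitem{Pu} I.~F.~Putnam.
The $C^*$-algebras associated with minimal homeomorphisms of the Cantor set.
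\emph{Pacific J. Math.} 136 (1989), 329--353.

\bibitem{RTY} D.~A.~Ramras, R.~Tessera and G.~Yu.
Finite decomposition complexity and the integral Novikov conjecture for higher
algebraic $K$-theory. \emph{J. Reine Angew. Math.} 694 (2014), 129--178.

\bibitem{WY} R.~Willett and G.~Yu.
Higher index theory for certain expanders and Gromov monster groups, I.
\emph{Adv. Math.} 229 (2012), 1380--1416.

\bibitem{Z} M.~Zeggel.
The bounded isomorphism conjecture for box spaces of residually finite groups.
arXiv:2103.16967, 2021.

\end{thebibliography}

\end{document}
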